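\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\gH{{\mathfrak H}}
\newcommand\ff{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cX{{\mathcal X}}
\newcommand\D{{\mathbb D}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\artanh{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Operator holes as interpolation classes]
{Operator holes as interpolation classes and von Neumann's inequality
for sectorial operators}
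\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sectorial operator, operator hole, complex interpolation,
von Neumann's inequality, spectral constant, fractional power}
\subjclass{Primary 47A25, 47B44; Secondary 46B70, 47A12, 47A60}

\begin{abstract}
The Cayley transforms of $m$-sectorial operators with half-angle $\ff$ lie in
an intersection $C_\gH(\ff)$ of two operator balls. We find the exact form of
von Neumann's inequality for this class: the supremum of $\|p(T)\|$ over
$T\in C_\gH(\ff)$ equals the norm of $p$ in the Calder\'on space
$[C[-1,1],\cA(\overline\D)]_{2\ff/\pi}$. We also prove a sharp converse to
Kato's theorem on fractional powers: if $A$ has half-angle $\ff<\psi\le\pi/2$,
then $A^{\psi/\ff}$ acquires half-angle $\psi$ after a similarity with
condition number at most $e^{\psi-\ff}$. These results yield two monotonicity
laws for the best spectral constant $K(\ff)$ of a sector. For obtuse sectors
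they give an upper bound that matches the lower bound at $\ff=\pi/4$, matches
it to first order at $\ff=\pi/2$, and numerically exceeds it by less than
$2\%$ in between.
\end{abstract}

\maketitle

\section{Introduction}

A sectorial operator can be studied through its numerical range or, following
M.~G.~Krein, through its Cayley transform. For $\ff\in[0,\pi/2]$ put
$\Sigma_\ff=\{re^{it}: r\ge0,\ |t|\le\ff\}$, and let $S_\gH(\ff)$ be the class
of $m$-sectorial operators in a Hilbert space $\gH$ with numerical range in
$\Sigma_\ff$. For $\ff>0$ the involution $X(a)=(1-a)(1+a)^{-1}$ sends
$S_\gH(\ff)$ into the class $C_\gH(\ff)$ of bounded operators $T$ such that
\begin{equation}\label{1.1}
\|T\sin\ff\pm i\cos\ff\cdot I\|\le1 .
\end{equation}
This class is an intersection of two operator balls, an \emph{operator hole} in
the terminology of Malamud \cite{M}. Its scalar elements form the lens
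$L_\ff=X(\Sigma_\ff\cup\{\infty\})$. The extreme cases are the class
$C_\gH(0)$ of selfadjoint contractions and the class $C_\gH(\pi/2)$ of all
contractions.

In \cite[Section 3.3]{M} it is suggested that the holes $C_\gH(\ff)$ be viewed
as interpolating between these two classes. It is also shown there that the
most obvious meaning of this suggestion is wrong: in finite dimensions the
extreme points of $C_\gH(0)$ and $C_\gH(\pi/2)$ are normal, whereas the
intermediate classes have nilpotent extreme points. The same defect appears in
the functional calculus. For a polynomial $p$ with square matrix coefficients
set
\begin{equation}\label{1.2}
\|p\|_\ff=\sup\{\|p(T)\|:\ T\in C_\gH(\ff),\ \gH\text{ arbitrary}\}.
\end{equation}
By the spectral theorem and von Neumann's inequality,
$\|p\|_\ff=\max_{L_\ff}\|p\|$ for $\ff=0$ and $\ff=\pi/2$. This identity fails
for every other angle, which leads to two problems.

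\smallskip
{\bf Problem 1.} Describe the norm $\|p\|_\ff$ in function-theoretic terms.

{\bf Problem 2.} Find the least $K(\ff)$ such that
$\|p\|_\ff\le K(\ff)\max_{L_\ff}\|p\|$ for all matrix polynomials $p$.
\smallskip

Thus $K(\ff)$ is the best constant in the complete $H^\infty$-calculus of
$m$-sectorial operators. In particular it controls, uniformly, the calculus of
all the sectorial extensions described in \cite{M}.

Problem 2 goes back to Crouzeix and Delyon \cite{CD}. The estimates obtained in
\cite{CD,BCD,BC} and collected in \cite[Section 3]{C2} include
\begin{equation}\label{1.3}
\frac{\pi\sin\ff}{2\ff}\le K(\ff)\le\frac{\pi-\ff}{\pi}
\Bigl(2-\frac2\pi\log\tan\frac{\pi\ff}{4(\pi-\ff)}\Bigr).
\end{equation}
For $\beta=\pi/2-\ff\to0$ the two sides behave like $1+2\beta/\pi$ and
$1+4\beta/\pi$. The constant for $2\times2$ matrices was computed in \cite{C1}.
The proofs of Crouzeix's conjecture \cite{J,LS} and of its complete form
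\cite{O} give $K(\ff)\le2$. Very recently Putinar and Tsikalas \cite{PT}
obtained the bound $\sqrt2$ for $\ff\ge\pi/4$, which is optimal at
$\ff=\pi/4$; see also \cite{Z}. Our main concern in Problem 2 is the range
$\pi/4<\ff<\pi/2$ of obtuse sectors.

We solve Problem 1 completely, and the answer gives an exact meaning to
Malamud's suggestion. By Theorem \ref{th4.3},
\begin{equation}\label{1.4}
\|p\|_\ff=\|p\|_{[C[-1,1],\,\cA(\overline\D)]_\theta},\qquad\theta=2\ff/\pi ,
\end{equation}
where $\cA(\overline\D)$ is the disc algebra and the right side is the complex
interpolation norm. So the norms of the intermediate classes are obtained from
those of the two extreme classes with no loss of constant.

Our second result concerns powers. Kato \cite{K} proved that $A\in S_\gH(\ff)$
implies $A^{\psi/\ff}\in S_\gH(\psi)$ for $\psi<\ff$. For
$\ff<\psi\le\pi/2$ this is false. Theorem \ref{th3.4} shows that it becomes
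true after a similarity with condition number at most $e^{\psi-\ff}$. The
coefficient $1$ in this exponent cannot be lowered.

For Problem 2 these results give two laws that bound $K$ from opposite
directions (Theorems \ref{th3.4} and \ref{th5.1}):
\begin{equation}\label{1.5}
e^{\ff}K(\ff)\ \text{ is nondecreasing},\qquad
\frac{(K(\ff)-1)^2}{K(\ff)}\cdot\frac{\ff}{\sin2\ff}\ \text{ is nonincreasing}.
\end{equation}
It follows that $K$ is strictly decreasing and that
\begin{equation}\label{1.6}
K(\pi/2-\beta)=1+\beta+O(\beta^{3/2}),\qquad\beta\to0 .
\end{equation}
Theorem \ref{th5.4} gives explicit bounds on the whole obtuse range. For
example, they yield $1.303<K(\pi/3)<1.323$ in closed form. We do not obtain the
exact value of $K(\ff)$ for $\pi/4<\ff<\pi/2$; see Remark \ref{rem5.5}.

Section 2 reduces everything to matrices and records the known results that we
use. In Section 3 we prove the theorem on powers by deforming the inner
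product; the speed of the deformation is controlled by a trace inequality for
commutators. Section 4 contains the proof of \eqref{1.4}. In Section 5 we
combine it with the Schwarz lemma to estimate $K(\ff)$.

\smallskip
{\bf Notations.} Throughout, $\beta=\pi/2-\ff$. For a matrix $B$ we write
$\re B=(B+B^*)/2$ and $\im B=(B-B^*)/2i$, and $\|B\|_1$, $\|B\|_2$ are its
trace and Hilbert--Schmidt norms. The letter $\gH$ is omitted from
$S_\gH(\ff)$ and $C_\gH(\ff)$ when we deal with matrices. Powers and logarithms
are principal. By $\cA(L)$ we denote the continuous functions on a compact set
$L$ that are holomorphic in its interior. Finally,
$\Omega=\{z:0<\re z<\pi/2\}$, and $\omega_\ff$ is the harmonic measure of
$\Omega$ at the point $\ff$. On the line $z=\pi/2+iy$ it is given by
\begin{equation}\label{1.7}
d\omega_\ff=\frac1\pi\,\frac{\sin2\ff}{\cosh2y+\cos2\ff}\,dy .
\end{equation}

\section{Preliminaries}

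\noindent{\bf 2.1. Sectorial matrices.}
Let $0<\ff<\pi/2$. Every square matrix $A$ has the decomposition
\begin{equation}\label{2.1}
A=e^{i\ff}A_++e^{-i\ff}A_-,\qquad
A_\pm=\frac{\re(e^{\mp i\beta}A)}{\sin2\ff},
\end{equation}
and $A\in S(\ff)$ if and only if $A_\pm\ge0$. We call $A$ \emph{strictly
$\ff$-sectorial} if both $A_\pm$ are positive definite. For $T=X(A)$ and
$T_\pm=T\sin\ff\pm i\cos\ff\cdot I$, a direct computation gives
\begin{equation}\label{2.2}
(I+A)^*(I-T_\pm^*T_\pm)(I+A)=4\sin\ff\,\sin2\ff\cdot A_\pm .
\end{equation}
Hence the matrices $T$ with $\|T_\pm\|<1$ are exactly the Cayley transforms of
strictly $\ff$-sectorial matrices.

\begin{lemma}\label{lem2.1}
Every $T\in C_\gH(\ff)$ is the strong limit of a net of operators of the form
$X(A)\oplus0$, where $A$ is a strictly $\ff$-sectorial matrix. Consequently
$\|p\|_\ff$ is the supremum of $\|p(X(A))\|$ over such matrices.
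\end{lemma}

\begin{proof}
Take the operators $rETE$, where $r\uparrow1$ and $E$ runs through the finite
rank orthogonal projections. On the range of $E$ the norms in \eqref{1.1} do
not exceed $r+(1-r)\cos\ff<1$. Polynomials preserve strong convergence of
bounded nets.
\end{proof}

\noindent{\bf 2.2. An analytic family.}
With $A\in S(\ff)$ we associate the entire function
\begin{equation}\label{2.3}
A(z)=e^{iz}A_++e^{-iz}A_-,\qquad A(\ff)=A .
\end{equation}
Up to a scalar factor and a change of parameter, this is the family
$\re A+\zeta\im A$ familiar from \cite{K}. For $z\in\overline\Omega$ we have
$A(z)\in S(\re z)$. On both boundary lines the family is normal:
\begin{equation}\label{2.4}
A(iy)=e^{-y}A_++e^{y}A_-\ge0,\qquad
A(\pi/2+iy)=i(e^{-y}A_+-e^{y}A_-).
\end{equation}

\noindent{\bf 2.3. Results to be used.}
For matrices $B,C\ge0$ and an arbitrary matrix $Y$ we have the
Powers--St\o rmer inequality \cite{PS} and the arithmetic-geometric mean
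inequality \cite{BD}:
\begin{equation}\label{2.5}
\|B^{1/2}-C^{1/2}\|_2^2\le\|B-C\|_1,\qquad
2\|B^{1/2}YB^{1/2}\|_1\le\|BY+YB\|_1 .
\end{equation}

The quotient of a unital operator algebra by a proper closed two-sided ideal
has a unital completely isometric representation on a Hilbert space
\cite{BRS}.

We also recall the complex method of interpolation \cite[Chapter 4]{BL},
rescaled to the strip $\Omega$. Fix a matrix size, and let $\cX_0=C[-1,1]$ and
$\cX_1=\cA(\overline\D)\subset\cX_0$ be the spaces of matrix functions with the
supremum norms. Let $\cF$ consist of the bounded continuous maps
$f:\overline\Omega\to\cX_0$, holomorphic in $\Omega$, such that $f(iy)$ and
$f(\pi/2+iy)$ are continuous functions of $y$, vanishing at infinity, with
values in $\cX_0$ and $\cX_1$ respectively. Put
\[
\|f\|_\cF=\sup_y\max\{\|f(iy)\|_{\cX_0},\|f(\pi/2+iy)\|_{\cX_1}\}.
\]
The norm of $x$ in $[\cX_0,\cX_1]_{2\ff/\pi}$ is
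$\inf\{\|f\|_\cF:f(\ff)=x\}$. By \cite[Lemma 4.2.3]{BL} and the density of
polynomials in $\cX_1$, the finite sums
\begin{equation}\label{2.6}
f(z)=\sum_je^{\eps_jz^2+t_jz}p_j,\qquad\eps_j>0,\quad t_j\in\mathbb R,
\end{equation}
with matrix polynomials $p_j$, are dense in $\cF$.

\section{Powers of sectorial operators}

\noindent{\bf 3.1. Two trace inequalities.}
The first inequality concerns selfadjoint matrices only.

\begin{lemma}\label{lem3.1}
If $H=H^*$ and $Z\ge0$, then
\begin{equation}\label{3.1}
\tr(Z|H|)\le\|Z^{1/2}HZ^{1/2}\|_1+\tfrac12\|HZ-ZH\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $H$ is invertible. Put $J=\sgn H$ and
$W=|H|^{1/2}Z|H|^{1/2}$. Then $Z^{1/2}|H|^{1/2}=UW^{1/2}$ with $U$ unitary, so
\[
\|Z^{1/2}HZ^{1/2}\|_1=\|W^{1/2}JW^{1/2}\|_1\ge\tr(JW^{1/2}JW^{1/2}).
\]
Since $\tr(Z|H|)=\tr W$, the first inequality in \eqref{2.5} gives
\[
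\tr(Z|H|)-\|Z^{1/2}HZ^{1/2}\|_1\le\tfrac12\|W^{1/2}-JW^{1/2}J\|_2^2
\le\tfrac12\|W-JWJ\|_1 .
\]
The last expression equals $\||H|^{1/2}Z_0|H|^{1/2}\|_1$, where
$Z_0=(Z-JZJ)/2$. The matrix $Z_0$ anticommutes with $J$. Therefore, with
$C=HZ-ZH$,
\[
J(|H|Z_0+Z_0|H|)=HZ_0-Z_0H=\tfrac12(C-JCJ).
\]
The second inequality in \eqref{2.5} now yields
$\||H|^{1/2}Z_0|H|^{1/2}\|_1\le\frac12\|C\|_1$.
\end{proof}

The family \eqref{2.3} carries this inequality over to sectorial matrices. The
reason is that the matrix $G$ below has a factorization of the required kind at
every boundary point of the strip.

\begin{lemma}\label{lem3.2}
Let $0<\ff<\pi/2$ and let $A\in S(\ff)$ be invertible. Let $N_\pm\ge0$ satisfy
$A_-N_+=A_+N_-=0$, and put
\[
G=A_+N_+-A_-N_-,\qquad s=\tr(A_+N_++A_-N_-).
\]
Then
\begin{equation}\label{3.2}
\im\tr(G\log A)\le\ff\bigl(s+\tfrac12\|G-G^*\|_1\bigr).
\end{equation}
\end{lemma}

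\begin{proof}
Fix $\eta>0$ and consider $u(z)=\im\tr\bigl(G\log(A(z)+\eta I)\bigr)$. As
$\re A(z)\ge0$ on $\overline\Omega$, the function $u$ is harmonic in a
neighbourhood of $\overline\Omega$. The formula
\[
\log B=\int_0^\infty\bigl((1+t)^{-1}I-(B+tI)^{-1}\bigr)\,dt
\]
and the estimates $\|(A(z)+\eta I+tI)^{-1}\|\le(\eta+t)^{-1}$ and
$\|A(z)\|=O(e^{|\im z|})$ show that $u(z)=O(1+|z|)$ on $\overline\Omega$.

Let $z=iy$. Then $G=A(iy)(e^{y}N_+-e^{-y}N_-)$ by \eqref{2.4}. Thus
$\tr\bigl(G\log(A(iy)+\eta I)\bigr)$ is the trace of a product of two
selfadjoint matrices, and $u(iy)=0$.

Let $z=\pi/2+iy$. Then $A(z)=iH$ and $G=HZ$, where
\[
H=e^{-y}A_+-e^{y}A_-,\qquad Z=e^{y}N_++e^{-y}N_-\ge0 .
\]
Hence $u(z)=\tr\bigl(ZH\arctan(H/\eta)\bigr)\le\frac\pi2\tr(Z|H|)$. Moreover
$HZ-ZH=G-G^*$, and by the triangle inequality
\[
\|Z^{1/2}HZ^{1/2}\|_1\le\tr\bigl(Z(e^{-y}A_++e^{y}A_-)\bigr)=s .
\]
Lemma \ref{lem3.1} gives $u(z)\le\frac\pi2c$ with
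$c=s+\frac12\|G-G^*\|_1$.

By the Phragm\'en--Lindel\"of principle, $u(z)\le c\re z$ in $\Omega$. Take
$z=\ff$ and let $\eta\to0$.
\end{proof}

\noindent{\bf 3.2. An infinitesimal step.}
For $P>0$, the inclusion $P^{1/2}BP^{-1/2}\in S(\ff)$ is equivalent to
$\re(e^{\pm i\beta}PB)\ge0$.

\begin{lemma}\label{lem3.3}
Let $0<\ff<\pi/2$, and let $A\in S(\ff)$ be a matrix with spectrum in the
interior of $\Sigma_\ff$. Let $c>1$. For every sufficiently small $\eps>0$
there is $P>0$ such that
\[
\|P\|\,\|P^{-1}\|\le e^{2c\eps},\qquad
P^{1/2}A^{1+\eps/\ff}P^{-1/2}\in S(\ff+\eps).
\]
\end{lemma}

\begin{proof}
We look for $P=I+\eps R$ with $R=R^*$. By \eqref{2.1},
\begin{equation}\label{3.3}
\re\bigl(e^{\pm i(\beta-\eps)}PA^{1+\eps/\ff}\bigr)
=\sin2\ff\cdot A_\mp+\eps V_\pm(R)+O(\eps^2),
\end{equation}
where
\[
V_\pm(R)=\re\bigl(e^{\pm i\beta}(RA+\ff^{-1}A\log A\mp iA)\bigr).
\]
Let $N_\pm$, $G$ and $s$ be as in Lemma \ref{lem3.2}. Since
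$e^{\pm i\beta}AN_\pm=\pm iA_\pm N_\pm$, we have
\[
\tr\bigl(N_+V_+(R)\bigr)+\tr\bigl(N_-V_-(R)\bigr)
=\tr\bigl(R\re(iG)\bigr)-\ff^{-1}\im\tr(G\log A)+s .
\]
The maximum of the first term on the right over $\|R\|\le1$ is
$\frac12\|G-G^*\|_1$. So by \eqref{3.2} the maximum of the whole expression is
nonnegative. Apply the minimax theorem to the unit ball of selfadjoint matrices
and the compact convex set of admissible pairs with $\tr(N_++N_-)=1$. We obtain
$R_0$ with $\|R_0\|\le1$ such that the form of $V_\pm(R_0)$ is nonnegative on
$\ker A_\mp$ for both signs. (If both kernels are trivial, take $R_0=0$.)

The matrix $A$ is similar to a triangular matrix with arbitrarily small
off-diagonal entries. Hence there is $P_0>0$ with
$\re(e^{\pm i\beta}P_0A)>0$, and we may normalize it so that $\|P_0\|<c-1$.
Put $R=R_0+P_0$. Then $\|R\|<c$, and $V_\pm(R)$ is positive definite on
$\ker A_\mp$. It follows that both matrices \eqref{3.3} are positive definite
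for small $\eps>0$. For such $\eps$ we also have
$(1+\eps\|R\|)/(1-\eps\|R\|)\le e^{2c\eps}$.
\end{proof}

\noindent{\bf 3.3. A converse to Kato's theorem.}
For $\ff,\psi\in(0,\pi/2]$ let
\[
\chi_{\ff,\psi}(\lambda)=X\bigl(X(\lambda)^{\psi/\ff}\bigr).
\]
This is a homeomorphism of $L_\ff$ onto $L_\psi$, conformal in the interior.

\begin{theorem}\label{th3.4}
Let $0<\ff<\psi\le\pi/2$ and $\chi=\chi_{\ff,\psi}$. Then:

{\rm(i)} for every strictly $\ff$-sectorial matrix $A$ there is $P$ such that
\begin{equation}\label{3.4}
I\le P\le e^{2(\psi-\ff)}I
\end{equation}
and $P^{1/2}A^{\psi/\ff}P^{-1/2}\in S(\psi)$;

{\rm(ii)} $K(\ff)\le e^{\psi-\ff}K(\psi)$, and in particular
$K(\ff)\le e^{\pi/2-\ff}$;

{\rm(iii)} for every $T\in C_\gH(\ff)$ there is $P$ satisfying \eqref{3.4} such
that $P^{1/2}\chi(T)P^{-1/2}\in C_\gH(\psi)$.
\end{theorem}

In (iii) the operator $\chi(T)$ is defined by continuity. Indeed, by (ii) and
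Mergelyan's theorem the polynomial calculus of $T$ extends to $\cA(L_\ff)$.

\begin{proof}
(i) Fix $c>1$. Let $E$ be the set of $t\in[\ff,\psi]$ for which there is $P$
with
\[
I\le P\le e^{2c(t-\ff)}I,\qquad A_t:=P^{1/2}A^{t/\ff}P^{-1/2}\in S(t).
\]
This set contains $\ff$ and is closed by compactness. Suppose that
$t=\max E<\psi$. The spectrum of $A_t$ lies in the interior of $\Sigma_t$, so
Lemma \ref{lem3.3} applies to $A_t$ with the angle $t$ and gives a matrix $P'$.
A positive multiple of $P^{1/2}P'P^{1/2}$ then shows that $t+\eps\in E$ for
small $\eps>0$, a contradiction. Thus $\psi\in E$. Let $c\downarrow1$ and use
compactness again.

(ii) Let $T=X(A)$ with $A$ as in (i). Then $\chi(T)=X(A^{\psi/\ff})$ is similar
to a matrix of $C(\psi)$, with condition number at most $e^{\psi-\ff}$. Its
spectrum lies in the interior of $L_\psi$. Approximating $p\circ\chi^{-1}$ by
polynomials on $L_\psi$, we get
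\[
\|p(T)\|=\|(p\circ\chi^{-1})(\chi(T))\|\le e^{\psi-\ff}K(\psi)\max_{L_\ff}\|p\|.
\]
Now use Lemma \ref{lem2.1} and the equality $K(\pi/2)=1$.

(iii) Let $T_j\to T$ be the net of Lemma \ref{lem2.1}. By (i) there are $P_j$
satisfying \eqref{3.4} such that
\begin{equation}\label{3.5}
B_{j,\pm}^*P_jB_{j,\pm}\le P_j,\qquad
B_{j,\pm}=\chi(T_j)\sin\psi\pm i\cos\psi\cdot I .
\end{equation}
Here $P_j$ is the identity on the zero summand. By (ii) and polynomial
approximation, $\chi(T_j)\to\chi(T)$ strongly. A subnet of $P_j$ converges
weakly to some $P$, and \eqref{3.4} and \eqref{3.5} pass to the limit.
\end{proof}

\begin{remark}\label{rem3.5}
If $T=X(A)$ with $A\in S_\gH(\ff)$, then $\chi(T)$ is the Cayley transform of
$A^{\psi/\ff}$. So (iii) is the statement on powers announced in the
Introduction. For $\psi=\pi/2$ the existence of some similarity was known: it
follows from \eqref{1.3} and Paulsen's similarity theorem \cite{P}. What is new
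is the bound \eqref{3.4}, whose sharpness is proved in Theorem \ref{th5.4}.
\end{remark}

\section{The hole $C_\gH(\ff)$ as an interpolation class}

\noindent{\bf 4.1. Admissible families.}
Put
\[
\cD=\{(z,a):\ z\in\overline\Omega,\ a\in\Sigma_{\re z}\setminus\{0\}\}.
\]
A matrix function $F$ will be called \emph{admissible} if it is holomorphic in
a neighbourhood of $\cD$ and bounded on $\cD$. For such a function we write
\[
M_F(z)=\sup\{\|F(z,a)\|:\ a\in\Sigma_{\re z}\setminus\{0\}\}.
\]
The next lemma applies Stein's method of analytic families to \eqref{2.3}.

\begin{lemma}\label{lem4.1}
If $F$ is admissible and $A$ is a strictly $\ff$-sectorial matrix, then
\begin{equation}\label{4.1}
\log\|F(\ff,A)\|\le\int_{\partial\Omega}\log M_F\,d\omega_\ff .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $A(z)$ is invertible on $\overline\Omega$, except at finitely many
points of the line $\re z=\pi/2$. Away from these points the function
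$\Phi(z)=F(z,A(z))$ is defined by the Riesz calculus and is holomorphic in a
neighbourhood of each point of $\overline\Omega$.

For $z\in\Omega$ the matrix $A(z)$ is strictly $(\re z)$-sectorial. Theorem
\ref{th3.4}(i) with $\psi=\pi/2$ and von Neumann's inequality give
$\|\Phi(z)\|\le e^{\pi/2}M_F(z)$. Thus $\Phi$ is bounded. On $\partial\Omega$
the matrix $A(z)$ is normal by \eqref{2.4}, so $\|\Phi(z)\|\le M_F(z)$ there.
It remains to apply Jensen's inequality to the bounded holomorphic functions
$(\Phi(z)f,g)$, where $f$ and $g$ are unit vectors.
\end{proof}

Conversely, there are enough admissible families to recover the norm
\eqref{1.2}. By the scalar case of \eqref{2.2}, the M\"obius maps
\[
m_\pm(b)=X(e^{\pm i\beta}b)\sin\ff\pm i\cos\ff
\]
send the closed right half-plane, including $\infty$, onto $\overline\D$.

\begin{lemma}\label{lem4.2}
Let $0<\ff<\pi/2$, let $p$ be a matrix polynomial, and let $M>\|p\|_\ff$. There
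is a matrix polynomial $q$ in two variables such that the function
\begin{equation}\label{4.2}
F(z,a)=q\bigl(m_+(-ie^{iz}a),\,m_-(ie^{-iz}a)\bigr)
\end{equation}
is admissible, $\|F\|\le M$ on $\cD$, and $F(\ff,a)=p(X(a))$.
\end{lemma}

\begin{proof}
Let $\zeta_\pm$ be the coordinate functions in the bidisc algebra, and let
$\mathcal J$ be the closed ideal generated by $h=\zeta_+-\zeta_--2i\cos\ff$.
This ideal is proper, since $h$ vanishes at $(i\cos\ff,-i\cos\ff)$. Represent
the quotient algebra unitally and completely isometrically on a Hilbert space
$\gH$, and let $T$ be the image of $\ell=(\zeta_+-i\cos\ff)/\sin\ff$.

The operators $T\sin\ff\pm i\cos\ff\cdot I$ are the images of $\zeta_\pm$.
Hence $T\in C_\gH(\ff)$, and the quotient norm of $p\circ\ell$ equals
$\|p(T)\|<M$. Polynomial multiples of $h$ are dense in $\mathcal J$. So there
is a matrix polynomial $q=p\circ\ell+hq_1$ with $\|q\|\le M$ on
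$\overline\D^{\,2}$.

For $(z,a)\in\cD$, both $-ie^{iz}a$ and $ie^{-iz}a$ lie in the closed right
half-plane. Thus \eqref{4.2} is admissible and bounded by $M$. At $z=\ff$ the
two arguments of $q$ are $X(a)\sin\ff\pm i\cos\ff$. There $h=0$ and
$\ell=X(a)$.
\end{proof}

\noindent{\bf 4.2. A solution to Problem 1.}

\begin{theorem}\label{th4.3}
Let $0<\ff<\pi/2$ and $\theta=2\ff/\pi$. For every matrix polynomial $p$,
\[
\sup_{T\in C_\gH(\ff)}\|p(T)\|=\|p\|_{[\cX_0,\cX_1]_\theta},
\]
where the supremum is taken over all Hilbert spaces $\gH$.
\end{theorem}

\begin{proof}
Let $f$ be of the form \eqref{2.6}. The function $F(z,a)=f(z)(X(a))$ is
admissible, and $M_F\le\|f\|_\cF$ on $\partial\Omega$. Lemmas \ref{lem4.1} and
\ref{lem2.1} give
\begin{equation}\label{4.3}
\|f(\ff)\|_\ff\le\|f\|_\cF .
\end{equation}
Now let $f\in\cF$ be arbitrary with $f(\ff)=p$. Choose sums $f_n$ of the form
\eqref{2.6} converging to $f$, and put $p_n=f_n(\ff)$. By \eqref{4.3} the
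sequence $p_n$ is Cauchy in $\|\cdot\|_\ff$. Hence it converges uniformly on
$L_\ff$. Its limit is $p$ on $[-1,1]$, and therefore on all of $L_\ff$. Since
$K(\ff)<\infty$, we obtain $\|p\|_\ff=\lim\|p_n\|_\ff\le\|f\|_\cF$. This proves
that $\|p\|_\ff\le\|p\|_{[\cX_0,\cX_1]_\theta}$.

For the reverse inequality take $M>\|p\|_\ff$ and the function \eqref{4.2}. Put
\[
f(z)(\lambda)=e^{\eps(z-\ff)^2}F(z,X(\lambda)),\qquad\eps>0 .
\]
Formula \eqref{4.2} extends continuously to $a=0$ and $a=\infty$. So $f$ is
jointly continuous for $z\in\overline\Omega$, $\lambda\in[-1,1]$, and also for
$\re z=\pi/2$, $\lambda\in\overline\D$. It is holomorphic in $z\in\Omega$ in
the first case, and in $\lambda\in\D$ in the second. Consequently $f\in\cF$,
$f(\ff)=p$ and $\|f\|_\cF\le e^{\eps\pi^2/4}M$. Let $\eps\to0$ and
$M\downarrow\|p\|_\ff$.
\end{proof}

The inequality $\|x\|_{[\cX_0,\cX_1]_\theta}\le
\|x\|_{\cX_0}^{1-\theta}\|x\|_{\cX_1}^{\theta}$ now gives an operator form of
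the two-constants theorem.

\begin{corollary}\label{cor4.4}
If $T\in C_\gH(\ff)$ and $\theta=2\ff/\pi$, then
\[
\|p(T)\|\le\Bigl(\max_{[-1,1]}\|p\|\Bigr)^{1-\theta}
\Bigl(\max_{\overline\D}\|p\|\Bigr)^{\theta}.
\]
\end{corollary}

\begin{remark}
The description of a universal norm as a quotient norm, used in Lemma
\ref{lem4.2}, is a standard device; compare \cite{AM} for varieties in the
bidisc. The point of Theorem \ref{th4.3} is that the two boundary lines of
\eqref{2.3} already detect this norm exactly.
\end{remark}

\section{The best constant}

\noindent{\bf 5.1. A monotonicity law.}
The family given by Lemma \ref{lem4.2} may have norm close to $K(\ff)$, but at
$z=\ff$ its norm is only $\max_{L_\ff}\|p\|$. The Schwarz lemma converts this
difference into a gain at every larger angle.

\begin{theorem}\label{th5.1}
Let $0<\ff_0<\ff<\pi/2$, $\gamma=\ff_0/\ff$ and $M\ge K(\ff_0)$. Then:

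{\rm(i)} with $\delta(z)=|\sin\gamma(z-\ff)|/|\sin\gamma(z+\ff)|$ we have
\begin{equation}\label{5.1}
\log K(\ff)\le\log M-\int_{\partial\Omega}
\log\frac{M+\delta}{1+M\delta}\,d\omega_\ff ;
\end{equation}

{\rm(ii)} the function $\dfrac{(K(\ff)-1)^2}{K(\ff)}\cdot\dfrac{\ff}{\sin2\ff}$
is nonincreasing on $(0,\pi/2)$.
\end{theorem}

\begin{proof}
(i) By continuity in $M$ we may assume that $M>K(\ff_0)$. Let $p_0$ be a matrix
polynomial with $\|p_0\|\le1$ on $L_{\ff_0}$. Lemma \ref{lem4.2} gives an
admissible $F_0$ with $\|F_0\|\le M$ and $F_0(\ff_0,a)=p_0(X(a))$.

For $r>0$ the functions $w\mapsto F_0(w,re^{\pm iw})$ are holomorphic in
$\Omega$, are bounded by $M$, and have norm at most $1$ at $w=\ff_0$. The
function
\[
b(w)=\frac{\sin(w-\ff_0)}{\sin(w+\ff_0)}
\]
maps $\Omega$ conformally onto $\D$ and vanishes at $\ff_0$. The Schwarz--Pick
lemma, applied to the values of the sesquilinear form on unit vectors, gives
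\[
\|F_0(w,re^{\pm iw})\|\le M\,\frac{1+M|b(w)|}{M+|b(w)|},
\qquad w\in\overline\Omega .
\]
As $r$ varies, the points $re^{\pm iw}$ fill the two boundary rays of
$\Sigma_{\re w}$. By the maximum principle the same bound holds for
$M_{F_0}(w)$.

The function $F(z,a)=F_0(\gamma z,a^\gamma)$ is admissible, with
$M_F(z)=M_{F_0}(\gamma z)$, and $|b(\gamma z)|=\delta(z)$. Let $A$ be a
strictly $\ff$-sectorial matrix. By Lemma \ref{lem4.1},
$\log\|p_0(X(A^\gamma))\|$ does not exceed the right side of \eqref{5.1}.

Finally, let $\|p\|\le1$ on $L_\ff$. Then $p\circ\chi_{\ff_0,\ff}$ is a uniform
limit on $L_{\ff_0}$ of polynomials $p_0$ as above, and
$p_0(X(A^\gamma))\to p(X(A))$. Lemma \ref{lem2.1} yields \eqref{5.1}.

(ii) Since $\delta\le1$, part (i) shows that $K$ is nonincreasing. Together
with Theorem \ref{th3.4}(ii), this shows that $\log K$ is Lipschitz.

Put $M=K(\ff_0)$ and $\rho(\ff)=\ff^{-1}\sin2\ff$. The function
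\[
\log\delta(z)-\log\Bigl|\frac{\sin(z-\ff)}{\sin(z+\ff)}\Bigr|
\]
is bounded and harmonic in $\Omega$, and equals $\log\delta$ on
$\partial\Omega$. Evaluating it at $z=\ff$, we find
\begin{equation}\label{5.2}
\int_{\partial\Omega}\log\delta\,d\omega_\ff
=\log\frac{\gamma\sin2\ff}{\sin2\ff_0}=\log\frac{\rho(\ff)}{\rho(\ff_0)} .
\end{equation}
The integrand in \eqref{5.1} is a convex function of $\delta\in[0,1]$, and so
lies above its tangent at $\delta=1$. Hence
\[
\log\frac{M+\delta}{1+M\delta}\ge\frac{M-1}{M+1}(1-\delta)
\ge\frac{M-1}{M+1}\,\delta_*\log\frac1\delta,
\qquad\delta_*=\inf_{\partial\Omega}\delta=\delta(\pi/2).
\]
As $\ff\downarrow\ff_0$ we have $\delta_*\to1$. Therefore \eqref{5.1} and
\eqref{5.2} give, for the upper right Dini derivative,
\[
D^+\log K\le\frac{K-1}{K+1}\,\frac{\rho'}{\rho}.
\]
For $g(K)=(K-1)^2/K$ we have $g'(K)\ge0$ and
$Kg'(K)(K-1)/(K+1)=g(K)$. It follows that $D^+\bigl(g(K)/\rho\bigr)\le0$, and
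the continuous function $g(K)/\rho$ is nonincreasing.
\end{proof}

\noindent{\bf 5.2. The right angle and a lower bound.}
The constant in the next proposition is due to Putinar and Tsikalas \cite{PT},
and so is the use of the map $W\mapsto AWA^{*-1}$. Working with an optimal
similarity is an idea of \cite{O}. We include a proof of the matrix-valued
statement that we need.

\begin{proposition}\label{pr5.2}
$K(\pi/4)\le\sqrt2$.
\end{proposition}

\begin{proof}
Let $A$ be strictly $\pi/4$-sectorial. The spectrum of $B=A^2$ lies in the open
right half-plane. Let $\kappa$ be the least number for which there is $P$ with
$I\le P\le\kappa I$ and $PB+B^*P\ge0$. As in Theorem \ref{th3.4}(ii), it
suffices to show that $\kappa\le2$.

This semidefinite program is strictly feasible. By duality, for an optimal $P$
there are $U,V,Z\ge0$ such that
\begin{gather*}
BZ+ZB^*=U-V,\qquad\tr U=1,\\
PU=\kappa U,\qquad PV=V,\qquad(PB+B^*P)Z=0 .
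\end{gather*}
For $Z'=PZP$ these relations give
$B^*Z'+Z'B=-P(U-V)P=V-\kappa^2U$.

On selfadjoint matrices consider $\cL W=AWA^{*-1}+A^{-1}WA^*$. Then
\[
\cL^{-1}Y=\int_0^\infty Ae^{-tB}Ye^{-tB^*}A^*\,dt,
\]
and $\cL(AZA^*)=U-V$, $\cL^*(A^*Z'A)=V-\kappa^2U$. Put
$\langle Y_1,Y_2\rangle=\tr(Y_2\,\cL^{-1}Y_1)$. Since $AZA^*\ge0$ and
$A^*Z'A\ge0$, we obtain
\begin{equation}\label{5.3}
\langle V,V\rangle\le\langle U,V\rangle,\qquad
\kappa^2\langle U,U\rangle\le\langle U,V\rangle,\qquad
\langle V,U\rangle\ge0 .
\end{equation}
Also $\langle U,U\rangle>0$, because $U^{1/2}AU^{1/2}\ne0$.

The matrix $A'=A^{*-1}=A^{*-1}AA^{-1}$ belongs to $S(\pi/4)$. By \eqref{2.1},
for selfadjoint $W$,
\[
\tr(W\cL W)=2\re\tr(WAWA')
=2\tr(WA_+WA'_-)+2\tr(WA_-WA'_+)\ge0 .
\]
Hence $\langle\kappa U-V,\kappa U-V\rangle\ge0$. Together with \eqref{5.3} this
gives $\kappa\langle U,V\rangle\le2\langle U,V\rangle$ with
$\langle U,V\rangle>0$.
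\end{proof}

The lower bound comes from $2\times2$ matrices, for which the best constant was
found by Crouzeix \cite{C1}. Set
\begin{equation}\label{5.4}
k(\ff)=\sup_{0<t<\ff}\
\frac{\sin\ff+\sqrt{\sin^2\ff-\sin^2t}}{\sin t}\,\tan\frac{\pi t}{4\ff}.
\end{equation}

\begin{lemma}\label{lem5.3}
For $0<\ff<\pi/2$ we have $K(\ff)\ge k(\ff)\ge\pi\sin\ff/(2\ff)$, and scalar
polynomials suffice for this lower bound. Moreover,
$\log k(\ff)\ge\beta-O(\beta^{3/2})$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the first factor in \eqref{5.4}, so that $\kappa>1$ and
$\kappa+\kappa^{-1}=2\sin\ff/\sin t$. Put
\[
J=\begin{pmatrix}0&\kappa\\-\kappa^{-1}&0\end{pmatrix},\qquad
A=\cos t\cdot I+\sin t\cdot J .
\]
All entries of $\re(e^{\pm i\beta}A)$ have modulus $\sin\ff\cos t$, and the
diagonal entries are positive. Thus $A\in S(\ff)$. Let $\nu=\pi/(2\ff)$. Since
$J^2=-I$,
\[
\chi_{\ff,\pi/2}(X(A))=X(A^\nu)=-\tan(\nu t/2)\,J .
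\]
This matrix has norm $\kappa\tan(\nu t/2)$, while $|\chi_{\ff,\pi/2}|\le1$ on
$L_\ff$. Polynomial approximation gives $K(\ff)\ge k(\ff)$. The second
inequality is the limit $t\to0$.

For the last assertion take $t=\pi/2-\eta$ with $\eta=\sqrt\beta$. Then
\begin{align*}
\log\kappa&=\artanh\frac{\sqrt{\sin^2\eta-\sin^2\beta}}{\cos\beta}
=\eta+O(\beta^{3/2}),\\
\log\tan\frac{\nu t}2&=-\artanh\sin\bigl(\nu(\eta-\beta)\bigr)
=\beta-\eta+O(\beta^{3/2}).\qedhere
\end{align*}
\end{proof}

\noindent{\bf 5.3. Obtuse sectors.}
For $\pi/4\le\ff<\pi/2$ put $\gamma=\pi/(4\ff)$ and
\begin{gather*}
d(y)=\Bigl(\frac{\cosh2\gamma y-\sin\pi\gamma}
{\cosh2\gamma y+\sin\pi\gamma}\Bigr)^{1/2},\\
\Lambda(\ff)=\frac{\sin2\ff}{\pi}\int_{-\infty}^{\infty}
\log\frac{\sqrt2+d(y)}{1+\sqrt2\,d(y)}\,\frac{dy}{\cosh2y+\cos2\ff}.
\end{gather*}

\begin{theorem}\label{th5.4}
{\rm(i)} For $\pi/4\le\ff<\pi/2$,
\begin{equation}\label{5.5}
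k(\ff)\le K(\ff)\le\min\bigl\{e^{\pi/2-\ff},\ \sqrt2\,e^{-\Lambda(\ff)}\bigr\}
\end{equation}
and
\begin{equation}\label{5.6}
K(\ff)+\frac1{K(\ff)}\le2+\Bigl(\frac3{\sqrt2}-2\Bigr)\frac{\pi\sin2\ff}{4\ff}.
\end{equation}

{\rm(ii)} The function $K$ is strictly decreasing on $(0,\pi/2]$. In
particular, $K(\ff)<\sqrt2$ for every obtuse sector.

{\rm(iii)} $K(\pi/2-\beta)=1+\beta+O(\beta^{3/2})$ as $\beta\to0$.
Consequently Theorem \ref{th3.4} becomes false if $\psi-\ff$ is replaced in the
exponents by $c(\psi-\ff)$ with a constant $c<1$.

The estimates in {\rm(i)} and the asymptotic formula in {\rm(iii)} hold also
for the best constant for scalar polynomials.
\end{theorem}

\begin{proof}
The lower bound in \eqref{5.5} is Lemma \ref{lem5.3}, and the first upper bound
is Theorem \ref{th3.4}(ii). The second upper bound is Proposition \ref{pr5.2}
if $\ff=\pi/4$. For $\ff>\pi/4$ apply \eqref{5.1} with $\ff_0=\pi/4$ and
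$M=\sqrt2$. Then $\delta(iy)=1$ and $\delta(\pi/2+iy)=d(y)$, so by \eqref{1.7}
the integral equals $\Lambda(\ff)$. Inequality \eqref{5.6} follows from Theorem
\ref{th5.1}(ii) and Proposition \ref{pr5.2}.

By Lemma \ref{lem5.3}, $K(\ff)>1=K(\pi/2)$ for $0<\ff<\pi/2$. Since
$\ff/\sin2\ff$ is strictly increasing, Theorem \ref{th5.1}(ii) implies (ii).

The asymptotic formula in (iii) follows from \eqref{5.5} and Lemma
\ref{lem5.3}. It is incompatible with a bound $K(\pi/2-\beta)\le e^{c\beta}$,
$c<1$. Finally, the scalar constant lies between $k(\ff)$ and $K(\ff)$.
\end{proof}

\begin{remark}\label{rem5.5}
(i) Taking $t=\pi/6$ in \eqref{5.4} and using \eqref{5.6}, we get
$1.303<K(\pi/3)<1.323$. The integral bound is somewhat better. The following
values come from numerical evaluation and are not used in any proof. The last
row is the smaller of $\sqrt2$ and the upper bound in \eqref{1.3}.
\[
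\begin{array}{l|cccc}
\ff&45^\circ&60^\circ&75^\circ&85^\circ\\ \hline
\text{lower bound in \eqref{5.5}}&1.414&1.303&1.172&1.066\\
\text{upper bound in \eqref{5.5}}&1.414&1.317&1.190&1.080\\
\text{earlier upper bound}&1.414&1.414&1.339&1.111
\end{array}
\]

(ii) Problem 2 remains open for $\pi/4<\ff<\pi/2$. We conjecture that
$K(\ff)=k(\ff)$ on this interval, that is, that $2\times2$ matrices are
extremal. By Theorem \ref{th4.3} this is now a question about functions only.
It asks for the norm of the identity map from $\cA(L_\ff)$ to
$[C[-1,1],\cA(\overline\D)]_{2\ff/\pi}$, taken over all matrix sizes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler and J.~E.~McCarthy, Norm preserving extensions of
holomorphic functions from subvarieties of the bidisk, \emph{Ann. of Math.}
157 (2003), 289--312.

\bibitem{BCD} C.~Badea, M.~Crouzeix and B.~Delyon, Convex domains and
$K$-spectral sets, \emph{Math. Z.} 252 (2006), 345--365.

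\bibitem{BC} B.~Beckermann and M.~Crouzeix, A lenticular version of a von
Neumann inequality, \emph{Arch. Math.} 86 (2006), 352--355.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An
Introduction}, Springer, 1976.

\bibitem{BD} R.~Bhatia and C.~Davis, More matrix forms of the
arithmetic-geometric mean inequality, \emph{SIAM J. Matrix Anal. Appl.} 14
(1993), 132--136.

\bibitem{BRS} D.~P.~Blecher, Z.-J.~Ruan and A.~M.~Sinclair, A characterization
of operator algebras, \emph{J. Funct. Anal.} 89 (1990), 188--201.

\bibitem{C1} M.~Crouzeix, Bounds for analytical functions of matrices,
\emph{Integral Equations Operator Theory} 48 (2004), 461--477.

\bibitem{C2} M.~Crouzeix, Some constants related to numerical ranges,
\emph{SIAM J. Matrix Anal. Appl.} 37 (2016), 420--442.

\bibitem{CD} M.~Crouzeix and B.~Delyon, Some estimates for analytic functions
of strip or sectorial operators, \emph{Arch. Math.} 81 (2003), 559--566.

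\bibitem{J} S.~Jin, The numerical range is a 2-spectral set, Preprints.org,
manuscript 202607.1919 (2026).

\bibitem{K} T.~Kato, Fractional powers of dissipative operators,
\emph{J. Math. Soc. Japan} 13 (1961), 246--274.

\bibitem{LS} E.~Lorist and F.~L.~Schwenninger, A solution to Crouzeix's
conjecture, arXiv:2608.03841.

\bibitem{M} M.~Malamud, Operator holes and extensions of sectorial operators
and dual pairs of contractions, arXiv:math/0504304.

\bibitem{O} OpenAI, The complete Crouzeix theorem: optimal similarity and a
common positive boundary representation, preprint, September 2026,
github.com/openai/math.

\bibitem{P} V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras},
Cambridge University Press, 2002.

\bibitem{PS} R.~T.~Powers and E.~St\o rmer, Free states of the canonical
anticommutation relations, \emph{Comm. Math. Phys.} 16 (1970), 1--33.

\bibitem{PT} M.~Putinar and G.~Tsikalas, A general framework for universal
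bounds on the analytic functional calculus, arXiv:2611.01503.

\bibitem{Z} Z.~Zeng, Fixed convex-lens spectral constants: M\"obius reduction,
sharp model theorems, and angle-dependent bounds, arXiv:2609.25027.

\end{thebibliography}

\end{document}
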